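\documentclass[fleqn,11pt]{article}
\usepackage[margin=1.25in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ds}{\displaystyle}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title{Weighted Robin eigenvalues and the Avkhadiev--Wirths conjecture on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, among all open sets $\Omega\subset\R^N$ of given inradius, the ball maximizes the Brezis--Marcus constant, that is, the best $\Lambda$ in
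\[
\int_\Omega|\nabla\psi|^2dx\ge\frac14\int_\Omega\frac{\psi^2}{d^2}\,dx+\Lambda\int_\Omega\psi^2dx,\qquad \psi\in C_0^\infty(\Omega),
\]
where $d$ is the distance to the boundary. This was conjectured by Avkhadiev and Wirths, and was known for convex domains. We assume no convexity, regularity or boundedness. We also obtain a stability estimate with optimal exponent, which shows that the ball is the only maximizer among bounded domains. Both results come from a comparison theorem for weights depending on $d$. To prove it, we transplant the logarithmic gradient of a weighted Robin eigenfunction from the ball to $\Omega$ by means of a Dirac operator, and we let the Robin parameter diverge.
\end{abstract}

\begin{center}
\begin{minipage}{12cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

This paper deals with the size of the remainder in Hardy's inequality on a general open set $\Omega\subset\R^N$, $N\ge2$. The model quantity is the Brezis--Marcus constant
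\begin{equation}\label{BM}
\Lambda(\Omega)=\inf_{\psi\in C_0^\infty(\Omega)\setminus\{0\}}
\frac{\ds\int_\Omega|\nabla\psi|^2dx-\frac14\int_\Omega\frac{\psi^2}{d_\Omega^2}\,dx}{\ds\int_\Omega\psi^2dx},
\end{equation}
where $d_\Omega(x)=\dist(x,\R^N\setminus\Omega)$, and the inradius $R=\sup d_\Omega$ is supposed to be finite.

Brezis and Marcus \cite{bm} showed that $\Lambda(\Omega)$ is finite on bounded $C^2$ domains and positive on bounded convex ones. Many lower bounds have been found since then; see for instance \cite{aw07,bft,hhl,lll} and the survey \cite{bar}. In particular, on convex domains $R^2\Lambda(\Omega)$ is smallest for a slab \cite{aw07}. In the opposite direction, Avkhadiev and Wirths \cite{aw12} conjectured that, among all $N$-dimensional domains of inradius $R$, the largest constant is that of the ball (see also the statement in \cite{nas}):
\begin{equation}\label{conj}
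\Lambda(\Omega)\le\Lambda(B_R).
\end{equation}
They computed $\Lambda(B_R)$ for $N=3$, and estimates in the other dimensions were given in \cite{aw12,nas,ng}. The closest result to ours is the recent one of Gabdulkhalikov and Nasibullin \cite{gn}, who work with convex domains and prove the conjecture in the remaining dimensions $N=2$ and $N\ge4$.

Here we remove convexity. The question is meaningful in this generality, because Hardy's inequality holds with the constant $\frac14$ on many nonconvex sets: mean convex domains \cite{bft,lll}, spherical shells for $N\ge3$ \cite{mmp}, and domains with sufficiently large exterior balls \cite{avk}. The difficulty is that the usual proof of monotonicity under inclusion breaks down. Enlarging the ball provides more test functions, but it also decreases the weight $d_\Omega^{-2}$. Testing \eqref{BM} with the first Dirichlet eigenfunction of an inscribed ball gives $R^2\Lambda(\Omega)\le j_{N/2-1,1}^2-\frac14$, where $j_{\nu,1}$ is the first positive zero of the Bessel function $J_\nu$. For $N=3$ this is about $9.62$, whereas $R^2\Lambda(B_R)=j_{0,1}^2\approx5.78$. Test functions depending only on $d_\Omega$ require information on the area of the inner parallel surfaces, which is not available for a general set.

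The main result (Theorem \ref{thm:main}) says that \eqref{conj} holds for every open set of inradius $R$. Moreover, if $B_R(x_0)\subset\Omega$, then
\begin{equation}\label{stabintro}
\Lambda(B_R)-\Lambda(\Omega)\ge\frac{c_N}{R^{N+3}}\int_{B_{R/2}(x_0)}\big(d_\Omega-d_{B_R(x_0)}\big)\,dx,\qquad c_N>0 .
\end{equation}
Hence the ball is the only bounded domain for which equality holds in \eqref{conj}. The linear dependence on the integral in \eqref{stabintro} is optimal. Both facts are deduced from a more general principle (Theorem \ref{thm:comp}): if $w$ is positive, continuous and nonincreasing, and the inequality
\[
\int_\Omega|\nabla\psi|^2dx\ge\int_\Omega w(d_\Omega)\,\psi^2dx,\qquad\psi\in C_0^\infty(\Omega),
\]
holds on some open set of inradius $R$, then it holds on $B_R$.

We take one device, the weighted Robin eigenvalue with a large parameter, from Della Pietra, di Blasio and Riey \cite{ddr}, who study the problem with natural growth in the gradient
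\begin{equation}\label{natural}
\begin{cases}
-\Delta u=|\nabla u|^2+\lambda f&\text{in }\Omega,\\
\frac{\de u}{\de\nu}+\beta u=0&\text{on }\de\Omega.
\end{cases}
\end{equation}
After the substitution $v=e^u$, the boundary term $\beta v\log v$ outgrows every linear term $\gamma v$. They can therefore use the weighted Robin eigenvalue with a parameter $\gamma$ as large as they need, and the solvability threshold turns out to be the weighted \emph{Dirichlet} eigenvalue. We too let $\gamma$ be large, and we need no information on $\de\Omega$. On a ball, \eqref{natural} has solutions with arbitrarily large boundary flux $\gamma$, while $\lambda$ stays below the Dirichlet eigenvalue. When the gradient of such a solution is transplanted to $\Omega$, it produces near and outside $\de\Omega$ an absorption $\gamma^2$, against a loss that is only linear in $\gamma$. The limit $\gamma\to+\infty$ then restores the Dirichlet condition.

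The main difficulty is that the transplanted field is no longer a gradient and cannot be written as $-\nabla\log\psi$. The missing function $\psi$ is replaced by the modulus of a zero mode of a Dirac operator, whose existence follows from an index computation. The operator is of the type introduced by Callias \cite{cal} and Witten \cite{wit}. Upper bounds for eigenvalues obtained from zero modes go back to Vafa and Witten \cite{vw}, and to Davaux \cite{dav} for the scalar Laplacian. The estimate of the angular term follows Llarull \cite{lla}, and potentials obtained by composing a solution of a Riccati equation with a distance function are used in scalar curvature geometry by Cecchini and Zeidler \cite{cz}. Dirac operators with a mass depending on $d_\Omega$ appear, for a different purpose, in \cite{nno}. Since we work in flat space, all we need is the harmonic oscillator and the stability of the Fredholm index.

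The plan is as follows. Section \ref{sec:prel} contains the notation, two auxiliary inequalities and the zero mode lemma. In Section \ref{sec:robin} we study the weighted Robin eigenfunction of the ball and prove the comparison theorem. Section \ref{sec:main} contains the proof of \eqref{conj} and \eqref{stabintro}, for a two-parameter family of constants, and some examples.

\section{Preliminaries}\label{sec:prel}

\subsection{Functional setting}

Throughout the paper $N\ge2$ and $\Omega\subset\R^N$ is a nonempty open set. The function $d_\Omega$ is defined and $1$-Lipschitz on the whole of $\R^N$, and it vanishes outside $\Omega$. We write $B_r=B_r(0)$. For a positive weight $f\in L^\infty_{\rm loc}(\Omega)$ we set
\[
\lambda_{1,f}(\Omega)=\inf_{\psi\in C_0^\infty(\Omega)\setminus\{0\}}\frac{\ds\int_\Omega|\nabla\psi|^2dx}{\ds\int_\Omega f\psi^2dx}.
\]
By mollification, Lipschitz functions with compact support in $\Omega$ are admissible too.

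Lower bounds for $\lambda_{1,f}$ come from the following classical observation (compare \cite[Proposition 4.1]{ddr}).

\begin{prop}\label{prop:riccati}
Let $f\in L^1_{\rm loc}(\Omega)$ and $Y\in L^2_{\rm loc}(\Omega;\R^N)$ satisfy $\dive Y\ge|Y|^2+f$ in the sense of distributions. Then $\int_\Omega|\nabla\psi|^2dx\ge\int_\Omega f\psi^2dx$ for every $\psi\in C_0^\infty(\Omega)$.
\end{prop}

\begin{proof}
Testing with $\psi^2$, we find
\[
\int_\Omega(|Y|^2+f)\psi^2dx\le-2\int_\Omega\psi\,Y\cdot\nabla\psi\,dx\le\int_\Omega\big(|Y|^2\psi^2+|\nabla\psi|^2\big)dx.\qedhere
\]
\end{proof}

For instance, for $t\in(0,1]$ let $L(t)=1-\log t$ and $y(t)=\frac1{2t}\big(1-\frac1{L(t)}\big)$. Then $y\ge0$, $y(1)=0$ and $-y'-y^2=\frac1{4t^2}(1+L^{-2})$. The choice $Y=y(1-|x|)\frac{x}{|x|}$ gives the logarithmic improvement of Hardy's inequality found in \cite{bm}: with $d=1-|x|$,
\begin{equation}\label{loghardy}
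\int_{B_1}|\nabla\psi|^2dx-\frac14\int_{B_1}\frac{\psi^2}{d^2}\,dx\ge\frac14\int_{B_1}\frac{\psi^2}{d^2L(d)^2}\,dx,\qquad\psi\in C_0^\infty(B_1).
\end{equation}

The next inequality will only be used for the stability estimate.

\begin{prop}\label{prop:poincare}
Let $f\in C(\Omega)$ be such that
\[
Q[\psi]:=\int_\Omega\big(|\nabla\psi|^2-f\psi^2\big)dx\ge0\qquad\text{for every }\psi\in C_0^\infty(\Omega).
\]
Suppose that $0<r<r'$, $B_{r'}\subset\Omega$ and $|f|\le M$ in $B_{r'}$. Then there exists $C=C(N,r,r',M)$ such that, for every measurable $\omega\colon B_r\to[0,1]$ and every $\psi\in C_0^\infty(\Omega)$,
\[
\Big(\int_{B_r}\omega\,dx\Big)\int_{B_r}\psi^2dx\le C\Big(Q[\psi]+\int_{B_r}\omega\psi^2dx\Big).
\]
\end{prop}

\begin{proof}
By the Allegretto--Piepenbrink theorem (see for example \cite{pt}), applied in each connected component, the nonnegativity of $Q$ implies that $-\Delta U=fU$ has a positive weak solution $U\in C^1(\Omega)$. We normalize it by $\sup_{B_r}U=1$. The Harnack inequality \cite[Corollary 8.21]{gt} gives $U\ge1/C$ in $B_r$. Let $\phi=\psi/U$, and let $\bar\phi$ be its mean on $B_r$. Testing the equation with $\psi^2/U$ we get $Q[\psi]=\int_\Omega U^2|\nabla\phi|^2dx$, and the Poincar\'e inequality yields
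\[
\int_{B_r}|\phi-\bar\phi|^2dx\le C\,Q[\psi].
\]
Consequently
\[
\bar\phi^2\int_{B_r}\omega\,dx\le2\int_{B_r}\omega\phi^2dx+2\int_{B_r}|\phi-\bar\phi|^2dx\le C\Big(\int_{B_r}\omega\psi^2dx+Q[\psi]\Big).
\]
The claim follows, since $\int_{B_r}\psi^2dx\le|B_r|\,\bar\phi^2+\int_{B_r}|\phi-\bar\phi|^2dx$ and $\int_{B_r}\omega\,dx\le|B_r|$.
\end{proof}

\subsection{A zero mode lemma}

Proposition \ref{prop:riccati} says that the operator $-\Delta+|Y|^2-\dive Y$ is nonnegative. For $Y=m(x)\frac x{|x|}$ one has $\dive Y=\frac{x}{|x|}\cdot\nabla m+\frac{N-1}{|x|}m$. We now show that, if the radial derivative of $m$ is replaced by $|\nabla m|$, the bottom of the spectrum is never positive.

\begin{lemma}\label{lem:zero}
Let $m\colon\R^N\to[0,+\infty)$ be bounded and Lipschitz, with $m(0)=0$, and let
\begin{equation}\label{Vm}
V_m=m^2-|\nabla m|-\frac{N-1}{|x|}\,m .
\end{equation}
Then for every $\eps>0$ there exists $\psi\in C_0^\infty(\R^N)$ such that
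\[
\int_{\R^N}\psi^2dx=1,\qquad\int_{\R^N}\big(|\nabla\psi|^2+V_m\psi^2\big)dx\le\eps .
\]
\end{lemma}

\begin{proof}
\textit{Step 1: the operator.}
Let $E$ be the exterior algebra of $\R^N$ with its standard scalar product, and let $E^+$ and $E^-$ be the subspaces of forms of even and odd degree. For $\xi\in\R^N$ let $\iota_\xi$ be the adjoint of $s\mapsto\xi\wedge s$, and define
\[
K(\xi)s=\xi\wedge s-\iota_\xi s,\qquad S(\xi)s=\xi\wedge s+\iota_\xi s .
\]
These maps exchange $E^+$ and $E^-$. The first is skew-symmetric, the second is symmetric, and
\begin{gather*}
K(\xi)K(\xi')+K(\xi')K(\xi)=-2\,\xi\cdot\xi',\qquad S(\xi)S(\xi')+S(\xi')S(\xi)=2\,\xi\cdot\xi',\\
K(\xi)S(\xi')+S(\xi')K(\xi)=0 .
\end{gather*}
In particular $|K(\xi)s|=|S(\xi)s|=|\xi||s|$. Given a Lipschitz field $F\colon\R^N\to\R^N$, we set
\[
D=\sum_{j=1}^NK(e_j)\de_j,\qquad D_F=D+S(F),\qquad M_F=\sum_{j=1}^NK(e_j)S(\de_jF).
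\]
The operator $D$ is formally symmetric, $D^2=-\Delta$, and $D(S(F)s)+S(F)Ds=M_Fs$. Hence
\begin{equation}\label{bochner}
\int_{\R^N}|D_Fs|^2dx=\int_{\R^N}\big(|\nabla s|^2+|F|^2|s|^2+\langle M_Fs,s\rangle\big)dx
\end{equation}
for $s\in C_0^\infty(\R^N;E)$. Since $F$ grows at most linearly and $M_F$ is bounded, \eqref{bochner} extends by density to the Hilbert space
\[
X=\big\{s\in H^1(\R^N;E^+)\colon|x|\,s\in L^2\big\},
\]
which is compactly embedded in $L^2(\R^N;E^+)$. The operator $D_F\colon X\to L^2(\R^N;E^-)$ is bounded.
\medskip

\textit{Step 2: the index.}
Let $\delta>0$ and $F_0(x)=\delta x$. On forms of degree $p$ we have $\sum_jK(e_j)S(e_j)=2p-N$, so that
\begin{equation}\label{osc}
M_{F_0}=(2p-N)\delta,\qquad D_{F_0}^2=\big(-\Delta+\delta^2|x|^2-N\delta\big)+2p\delta .
\end{equation}
The operator in parentheses is diagonal in the basis of the rescaled Hermite functions. Its eigenvalues are nonnegative, and its kernel is spanned by $e^{-\delta|x|^2/2}$. By \eqref{bochner}, the kernel of $D_{F_0}$ in $X$ is therefore spanned by the $0$-form $e^{-\delta|x|^2/2}$.

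Again by \eqref{bochner}, $\|s\|_X\le C(\|D_{F_0}s\|_{L^2}+\|s\|_{L^2})$. By the compact embedding, the range of $D_{F_0}$ is closed. Moreover, if $z$ is a Hermite function times a constant form of odd degree, then $D_{F_0}^2z=\ell z$ with $\ell\ge2\delta$, so $z=D_{F_0}(\ell^{-1}D_{F_0}z)$ belongs to the range. Thus $D_{F_0}\colon X\to L^2(\R^N;E^-)$ is onto, and it is a Fredholm operator of index $1$.

Now let $G(x)=m(x)\frac x{|x|}$, $G(0)=0$. As $m(x)\le C|x|$, the field $G$ is bounded and Lipschitz, and $V_m$ is bounded. Multiplication by $S(G)$ is a compact operator from $X$ to $L^2(\R^N;E^-)$. Hence, with $F=F_0+G$, the operator $D_F$ has index $1$ as well. In particular, there exists $s\in X$ with
\[
D_Fs=0,\qquad\|s\|_{L^2}=1 .
\]

\textit{Step 3: conclusion.}
Let $x\ne0$ be a point where $m$ is differentiable, and let $\tau_1,\dots,\tau_{N-1}$ be an orthonormal basis of $x^\perp$. At this point
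\[
M_G=K(\nabla m)\,S\Big(\frac x{|x|}\Big)+\frac m{|x|}\sum_{i=1}^{N-1}K(\tau_i)S(\tau_i).
\]
Together with \eqref{osc}, this shows that the operator norm of $M_F=M_G+M_{F_0}$ is at most $|\nabla m|+\frac{N-1}{|x|}m+N\delta$. Furthermore, $|F|=m+\delta|x|\ge m$. The function $\psi=|s|$ belongs to $H^1(\R^N)$ and satisfies $|\nabla\psi|\le|\nabla s|$ a.e., so \eqref{bochner} gives
\[
\int_{\R^N}\big(|\nabla\psi|^2+V_m\psi^2\big)dx\le N\delta .
\]
It remains to take $\delta<\eps/N$, to approximate $\psi$ in $H^1(\R^N)$ by functions in $C_0^\infty(\R^N)$, and to normalize.
\end{proof}

\section{The weighted Robin eigenvalue of the ball and a comparison theorem}\label{sec:robin}

Let $0<R<+\infty$. We consider functions $w$ satisfying the following assumption:
\begin{enumerate}
\item[$(H_w)$] $w\colon(0,R]\to(0,+\infty)$ is continuous, and $w(t')\le\frac N{N-1}\,w(t)$ whenever $0<t\le t'\le R$.
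\end{enumerate}
Every positive, continuous, nonincreasing function is allowed, with no restriction on its growth at $0$. The factor $\frac N{N-1}$ leaves room for the perturbations used in Section \ref{sec:main}. We put
\[
W(r)=w(R-r)\quad\text{for }r\in[0,R),\qquad w_*=\inf_{(0,R]}w,
\]
and we note that $w_*\ge\frac{N-1}Nw(R)>0$.

For $a\in(0,R)$ and $\gamma>0$, the first weighted Robin eigenvalue of $B_a$ is
\begin{equation}\label{robin}
\lambda_{1,W,\gamma}(B_a)=\min_{\psi\in H^1(B_a)\setminus\{0\}}\frac{\ds\int_{B_a}|\nabla\psi|^2dx+\gamma\int_{\de B_a}\psi^2d\sigma}{\ds\int_{B_a}W(|x|)\,\psi^2dx}.
\end{equation}
The weight is continuous and positive on $\overline B_a$. It is then classical that the minimum is attained and positive, and that the minimizers are the multiples of one positive function $v\in C^1(\overline B_a)$, which is consequently radial. (Singular weights are treated in \cite[Section 3]{ddr}.) Restricting the quotient to $C_0^\infty(B_a)$, we obtain the bound, uniform in $\gamma$,
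\begin{equation}\label{robdir}
\lambda_{1,W,\gamma}(B_a)\le\lambda_{1,W}(B_a).
\end{equation}

\begin{prop}\label{prop:h}
Assume $(H_w)$, and let $\lambda=\lambda_{1,W,\gamma}(B_a)$ and $h=-v'/v$. Then:
\begin{enumerate}[(i)]
\item $h\in C^1([0,a])$, $h(0)=0$ and $h(a)=\gamma$;
\item the function $k(r)=h(r)/r$ extends continuously to $[0,a]$, and on this interval
\begin{equation}\label{ode}
h'+(N-1)k=h^2+\lambda W,\qquad k\ge\frac{\lambda w_*}N;
\end{equation}
\item $h'>0$ on $[0,a]$.
\end{enumerate}
\end{prop}

\begin{proof}
The equation $-\Delta v=\lambda Wv$ gives $r^{N-1}v'(r)=-\lambda\int_0^rt^{N-1}Wv\,dt$. In particular $v'(a)<0$, and the Robin condition yields $v(a)=-v'(a)/\gamma>0$. So $h$ is continuous on $[0,a]$ and of class $C^1$ on $(0,a]$, with $h(0)=0$, $h(a)=\gamma$ and
\[
(r^{N-1}h)'=r^{N-1}(h^2+\lambda W).
\]
Integrating, we get
\begin{equation}\label{kint}
k(r)=\int_0^1t^{N-1}\big(h(tr)^2+\lambda W(tr)\big)dt .
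\end{equation}
Hence $k$, and then $h'$, is continuous up to $r=0$. This proves (i) and (ii), and it also shows that $h'(0)=\lambda W(0)/N>0$.

Suppose that (iii) fails, and let $r_0\in(0,a]$ be the first zero of $h'$. On $[0,r_0]$ we have $0\le h\le h(r_0)$ and, by $(H_w)$, $W\le\frac N{N-1}W(r_0)$. Then \eqref{kint} gives
\[
(N-1)k(r_0)\le\frac{N-1}N\,h(r_0)^2+\lambda W(r_0).
\]
By \eqref{ode}, $h'(r_0)\ge h(r_0)^2/N>0$, a contradiction.
\end{proof}

\begin{remark}
For any $\beta>0$, the function $u=\log\big(v/v(a)\big)+\gamma/\beta$ solves \eqref{natural} in $B_a$ with $f=W(|x|)$, and $h=|\nabla u|$. Thus \eqref{robdir} says that the boundary flux of a solution of \eqref{natural} can be made arbitrarily large without $\lambda$ exceeding the Dirichlet eigenvalue. A similar freedom in $\gamma$ is used in \cite{ddr}.
\end{remark}

We can now state the comparison theorem. Notice that $W(|x|)=w(d_{B_R}(x))$ in $B_R$.

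\begin{theorem}\label{thm:comp}
Let $\Omega\subset\R^N$ be an open set of inradius $R<+\infty$, and let $w$ satisfy $(H_w)$.
\begin{enumerate}[(i)]
\item It holds that $\lambda_{1,w(d_\Omega)}(\Omega)\le\lambda_{1,W}(B_R)$.
\item Suppose in addition that $B_R(x_0)\subset\Omega$, and set
\begin{equation}\label{omega}
\omega(x)=1-\frac{R-d_\Omega(x)}{|x-x_0|},\qquad f=w(d_\Omega)-\frac{N-1}N\,w_*\,\omega .
\end{equation}
Then $0\le\omega\le1$, $f>0$, and $\lambda_{1,f}(\Omega)\le\lambda_{1,W}(B_R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We write $d=d_\Omega$ and $\kappa=\frac{N-1}Nw_*$. Fix $a\in(0,R)$ and a point $x_0$ with $R_0:=d(x_0)>a$. After a translation, $x_0=0$. The function
\[
\rho=\max\{R_0-d,\,0\}
\]
is $1$-Lipschitz on $\R^N$ and vanishes at the origin, so $0\le\rho(x)\le|x|$. Let
\[
\Omega_a=\{\rho<a\}=\{d>R_0-a\},\qquad g=W(\rho)-\kappa\Big(1-\frac\rho{|x|}\Big)\quad\text{in }\Omega_a\setminus\{0\}.
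\]
Then
\begin{equation}\label{gbounds}
\frac{w_*}N\le g\le\max_{[0,a]}W .
\end{equation}

\textit{Step 1: transplantation.}
For $\gamma>0$, let $\lambda$, $h$ and $k$ be as in Proposition \ref{prop:h}, and define
\[
m=h\big(\min\{\rho,a\}\big)\qquad\text{on }\R^N.
\]
This function is nonnegative, bounded and Lipschitz, and $m(0)=0$. We estimate the potential \eqref{Vm} from below.

Almost everywhere in $\Omega_a$ we have $m=\rho\,k(\rho)$ and $|\nabla m|\le h'(\rho)$, because $h'>0$ and $|\nabla\rho|\le1$. Hence, by \eqref{ode} and \eqref{robdir},
\begin{align*}
V_m&\ge h(\rho)^2-h'(\rho)-(N-1)k(\rho)\frac\rho{|x|}\\
&=-\lambda W(\rho)+(N-1)k(\rho)\Big(1-\frac\rho{|x|}\Big)\ge-\lambda g\ge-\lambda_{1,W}(B_a)\,g .
\end{align*}
In $\R^N\setminus\Omega_a$ we have $m=\gamma$, so $\nabla m=0$ a.e. there; moreover $|x|\ge\rho\ge a$. Therefore
\[
V_m\ge\Gamma(\gamma):=\gamma^2-\frac{N-1}a\,\gamma\qquad\text{a.e. in }\R^N\setminus\Omega_a .
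\]
Lemma \ref{lem:zero}, with $\eps=1/\gamma$, provides $\psi_\gamma\in C_0^\infty(\R^N)$ with $\|\psi_\gamma\|_{L^2}=1$ and
\begin{equation}\label{penal}
\int_{\R^N}|\nabla\psi_\gamma|^2dx+\Gamma(\gamma)\int_{\R^N\setminus\Omega_a}\psi_\gamma^2\,dx\le\lambda_{1,W}(B_a)\int_{\Omega_a}g\,\psi_\gamma^2\,dx+\frac1\gamma .
\end{equation}

\textit{Step 2: the limit $\gamma\to+\infty$.}
By \eqref{gbounds}, the right-hand side of \eqref{penal} remains bounded, while $\Gamma(\gamma)\to+\infty$. It follows that $\|\nabla\psi_\gamma\|_{L^2}$ remains bounded, and that
\begin{equation}\label{mass}
\lim_{\gamma\to+\infty}\int_{\R^N\setminus\Omega_a}\psi_\gamma^2\,dx=0,\qquad\liminf_{\gamma\to+\infty}\int_{\Omega_a}g\,\psi_\gamma^2\,dx\ge\frac{w_*}N>0 .
\end{equation}
Fix $a'\in(a,R_0)$ and a Lipschitz function $\chi$ of $\rho$, with values in $[0,1]$, equal to $1$ where $\rho\le a$ and to $0$ where $\rho\ge a'$. Then $\chi\psi_\gamma$ is Lipschitz, and its support is a compact subset of $\{d\ge R_0-a'\}\subset\Omega$. Since
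\[
\|\nabla(\chi\psi_\gamma)\|_{L^2}\le\|\nabla\psi_\gamma\|_{L^2}+\|\nabla\chi\|_{L^\infty}\|\psi_\gamma\|_{L^2(\R^N\setminus\Omega_a)},
\]
we deduce from \eqref{penal} and \eqref{mass} that
\[
\int_\Omega|\nabla(\chi\psi_\gamma)|^2dx\le\big(\lambda_{1,W}(B_a)+o(1)\big)\int_{\Omega_a}g\,(\chi\psi_\gamma)^2dx .
\]
So, for every positive $f\in L^\infty_{\rm loc}(\Omega)$ and every $\theta>0$,
\begin{equation}\label{implic}
f\ge\theta g\ \text{ a.e. in }\Omega_a\quad\Longrightarrow\quad\theta\,\lambda_{1,f}(\Omega)\le\lambda_{1,W}(B_a).
\end{equation}

\textit{Step 3: conclusion.}
Every test function on $B_R$ is supported in some $B_a$, so $\lambda_{1,W}(B_a)\to\lambda_{1,W}(B_R)$ as $a\to R$.

In case (ii) we take as $x_0$ the center of the inscribed ball. Then $R_0=R$ and $\rho=R-d$. Hence $\omega=1-\rho/|x|\in[0,1]$, and the weight in \eqref{omega} satisfies $f\ge w_*/N$ in $\Omega$ and $f=g$ in $\Omega_a$. We apply \eqref{implic} with $\theta=1$ and let $a\to R$.

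In case (i) the supremum of $d$ need not be attained. Fix $a<R$ and $\theta<1$. If $R_0\ge\frac{R+a}2$, then in $\Omega_a$ both $d$ and $R-\rho$ take values in $[\frac{R-a}2,R]$, and
\[
0\le(R-\rho)-d\le R-R_0 .
\]
The function $\log w$ is uniformly continuous on that interval. We can therefore choose $x_0$ with $R_0$ so close to $R$ that $w(d)\ge\theta\,w(R-\rho)=\theta\,W(\rho)\ge\theta g$ in $\Omega_a$. We apply \eqref{implic} to $f=w(d)$, and then let $\theta\to1$ and $a\to R$.
\end{proof}

\begin{remark}[Equations with natural growth]
Let $\Omega$ and $w$ be as in Theorem \ref{thm:comp}, and suppose that $u\in H^1_{\rm loc}(\Omega)$ satisfies $-\Delta u\ge|\nabla u|^2+\lambda w(d_\Omega)$. Proposition \ref{prop:riccati}, with $Y=-\nabla u$, and Theorem \ref{thm:comp} give $\lambda\le\lambda_{1,W}(B_R)$. On the other hand, if $N\ge3$ and $w$ is bounded, problem \eqref{natural} in $B_R$ with $f=W(|x|)$ is solvable for all $\beta>0$ and $0\le\lambda<\lambda_{1,W}(B_R)$, by \cite[Remark 2.3 and Theorem 4.2]{ddr}. For such sources, then, the ball has the largest solvability threshold among the sets of given inradius.
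\end{remark}

\begin{remark}[The scale invariant weight]
Since the Hardy constant of a ball is $\frac14$, the choice $w(t)=t^{-2}$ shows that the Hardy constant of a set of finite inradius is at most $\frac14$; see \cite{davies} and \cite[Problem 2]{bar} for this question. That special case does not distinguish the ball from any other convex set, and it gives no information on $\Lambda(\Omega)$ when the Hardy constant equals $\frac14$.
\end{remark}

\section{The ball maximizes the Brezis--Marcus constant}\label{sec:main}

We treat \eqref{BM} as a member of a two-parameter family, of the kind considered in \cite{aw12}. For $0\le\mu\le\frac14$ and $0\le q<2$, let
\[
\Lambda_{\mu,q}(\Omega)=\inf_{\psi\in C_0^\infty(\Omega)\setminus\{0\}}
\frac{\ds\int_\Omega|\nabla\psi|^2dx-\mu\int_\Omega\frac{\psi^2}{d_\Omega^2}\,dx}{\ds\int_\Omega\frac{\psi^2}{d_\Omega^q}\,dx}\in[-\infty,+\infty).
\]
Thus $\Lambda=\Lambda_{1/4,0}$. We have $\Lambda_{\mu,q}(t\Omega)=t^{q-2}\Lambda_{\mu,q}(\Omega)$ for $t>0$. Moreover $\Lambda_{\mu,q}(B_R)>0$ by \eqref{loghardy}, because $t^{2-q}L(t)^2$ is bounded on $(0,1]$.

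When $B_R(x_0)\subset\Omega$, we measure the deviation of $\Omega$ from this ball by the nonnegative, scale invariant quantity
\[
\cA(\Omega,x_0)=\frac1{R^{N+1}}\int_{B_{R/2}(x_0)}\big(d_\Omega-d_{B_R(x_0)}\big)\,dx .
\]

\begin{theorem}\label{thm:main}
Let $N\ge2$, $0\le\mu\le\frac14$ and $0\le q<2$, and let $\Omega\subset\R^N$ be an open set of inradius $R<+\infty$.
\begin{enumerate}[(i)]
\item It holds that $\Lambda_{\mu,q}(\Omega)\le\Lambda_{\mu,q}(B_R)$.
\item There exists $c=c(N,\mu,q)>0$ such that, if $B_R(x_0)\subset\Omega$, then
\begin{equation}\label{stab}
\Lambda_{\mu,q}(B_R)-\Lambda_{\mu,q}(\Omega)\ge c\,R^{q-2}\cA(\Omega,x_0).
\end{equation}
\item If $\Omega$ is connected and contains a ball of radius $R$ (in particular, if $\Omega$ is a bounded domain), then equality holds in (i) if and only if $\Omega$ is a ball.
\end{enumerate}
\end{theorem}

\begin{proof}
By scaling we may assume $R=1$. We abbreviate
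\[
d=d_\Omega,\qquad d_B=1-|x|,\qquad\Lambda_\Omega=\Lambda_{\mu,q}(\Omega),\qquad\Lambda_B=\Lambda_{\mu,q}(B_1).
\]
All the constants below are positive and depend only on $N$, $\mu$ and $q$.
\medskip

\textit{Step 1: proof of (i).}
Since $\Lambda_B>0$, we may suppose $\Lambda_\Omega>0$. The function
\begin{equation}\label{wdef}
w(t)=\mu t^{-2}+\Lambda_\Omega\,t^{-q},\qquad t\in(0,1],
\end{equation}
is positive, continuous and nonincreasing, and $\lambda_{1,w(d)}(\Omega)\ge1$ by the definition of $\Lambda_\Omega$. Theorem \ref{thm:comp}(i) gives $\lambda_{1,w(d_B)}(B_1)\ge1$, which means $\Lambda_B\ge\Lambda_\Omega$.
\medskip

\textit{Step 2: an improved inequality on the ball.}
We turn to (ii), with $x_0=0$ and $\cA=\cA(\Omega,0)$. Let $\omega$ be as in \eqref{omega}. In $B_1$ we have $\omega=(d-d_B)/|x|\ge d-d_B$, whence
\begin{equation}\label{Aomega}
\cA\le\int_{B_{1/2}}\omega\,dx\le|B_{1/2}| .
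\end{equation}
If $\Lambda_\Omega\le\Lambda_B/2$, then \eqref{stab} holds with $c=\Lambda_B/(2|B_{1/2}|)$. From now on we assume $\Lambda_B/2<\Lambda_\Omega\le\Lambda_B$. With $w$ as in \eqref{wdef}, the form
\[
Q[\psi]=\int_\Omega\big(|\nabla\psi|^2-w(d)\psi^2\big)dx
\]
is nonnegative on $C_0^\infty(\Omega)$. In $B_{3/4}$ we have $d\ge\frac14$, and so $w(d)\le4+16\Lambda_B$. By Proposition \ref{prop:poincare} and \eqref{Aomega},
\begin{equation}\label{inside}
\cA\int_{B_{1/2}}\psi^2dx\le C\Big(Q[\psi]+\int_\Omega\omega\psi^2dx\Big).
\end{equation}
Let $\zeta(t)=\max\{4t-3,0\}$, so that $0\le\zeta\le1$ on $(0,1]$. At a point of $\Omega\setminus B_{1/2}$ where $\zeta(d)>0$ we have $1-d<\frac14$ and $|x|\ge\frac12$, hence $\omega\ge\frac12$. Therefore $\zeta(d)\le2\omega$ in $\Omega\setminus B_{1/2}$. Combining this with \eqref{Aomega} and \eqref{inside}, we find a constant $c_1$ such that, with $\eta=c_1\cA$,
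\begin{equation}\label{gain}
\eta\int_\Omega\zeta(d)\,\psi^2dx\le Q[\psi]+\frac{\Lambda_B}4\int_\Omega\omega\psi^2dx\qquad\text{for every }\psi\in C_0^\infty(\Omega).
\end{equation}
By \eqref{Aomega}, we can take $c_1$ so small that $\eta\le\frac{\Lambda_B}{2(N-1)}$.

Let $\tilde w=w+\eta\zeta$. Since $w$ is nonincreasing and $w\ge\Lambda_B/2$, for $t\le t'$ we have
\[
\tilde w(t')\le w(t)+\eta\le\frac N{N-1}\,w(t)\le\frac N{N-1}\,\tilde w(t).
\]
So $\tilde w$ satisfies $(H_w)$, and $\frac{N-1}N\tilde w_*\ge\Lambda_B/4$. Hence \eqref{gain} implies $\lambda_{1,f}(\Omega)\ge1$ for $f=\tilde w(d)-\frac{N-1}N\tilde w_*\,\omega$. By Theorem \ref{thm:comp}(ii), $\lambda_{1,\tilde w(d_B)}(B_1)\ge1$, that is,
\begin{equation}\label{improved}
\int_{B_1}\Big(|\nabla\psi|^2-\mu\frac{\psi^2}{d_B^2}\Big)dx\ge\Lambda_\Omega\int_{B_1}\frac{\psi^2}{d_B^q}\,dx+c_1\cA\int_{B_1}\zeta(d_B)\,\psi^2dx
\end{equation}
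for every $\psi\in C_0^\infty(B_1)$.
\medskip

\textit{Step 3: proof of (ii).}
Let $\psi_n\in C_0^\infty(B_1)$ be a minimizing sequence for $\Lambda_B$, with $\int_{B_1}\psi_n^2d_B^{-q}dx=1$ and with quotients not larger than $\Lambda_B+1$. We claim that the last integral in \eqref{improved} stays away from zero along this sequence. Choose $\tau\in(0,\frac12)$ such that
\[
4(\Lambda_B+1)\sup_{0<t\le\tau}t^{2-q}L(t)^2\le\frac12 .
\]
By \eqref{loghardy} we have $\int_{\{d_B\le\tau\}}\psi_n^2d_B^{-q}dx\le\frac12$, and consequently
\[
\int_{B_{1-\tau}}\psi_n^2\,dx\ge\frac{\tau^q}2 .
\]
We apply Proposition \ref{prop:poincare} in $B_1$, with $f=\mu d_B^{-2}+\Lambda_Bd_B^{-q}$, $r=1-\tau$, $r'=1-\frac\tau2$, and with $\zeta(d_B)$ in place of $\omega$. The corresponding quadratic form is nonnegative and tends to $0$ along $\psi_n$, and $\zeta(d_B)>0$ in $B_{1/4}$. It follows that
\[
\liminf_{n\to\infty}\int_{B_1}\zeta(d_B)\,\psi_n^2\,dx\ge c_2>0,
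\]
as claimed. Taking $\psi=\psi_n$ in \eqref{improved} and passing to the limit, we obtain $\Lambda_B\ge\Lambda_\Omega+c_1c_2\cA$, which is \eqref{stab}.
\medskip

\textit{Step 4: proof of (iii).}
Suppose that $B_1\subset\Omega$ and $\Lambda_\Omega=\Lambda_B$. By (ii) and continuity, $d=d_B$ in $B_{1/2}$. Let $e$ be a unit vector and $x=e/4$. There exists $y\notin\Omega$ with $|y-x|=d(x)=\frac34$. Since $|y|\ge1$, necessarily $y=e$. Thus $\de B_1$ does not meet $\Omega$, and $\Omega=B_1$ by connectedness. The converse is trivial.
\end{proof}

\begin{remark}
We do not characterize equality for unbounded sets containing no ball of radius $R$. Nor do we know whether Theorem \ref{thm:comp}(i) holds for every positive continuous $w$; in our proof, $(H_w)$ is what guarantees that $h$ is increasing.
\end{remark}

We end with two examples.

\begin{example}[The exponent in \eqref{stab} is optimal]
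For $\eps>0$ consider the lens
\[
\Omega_\eps=B_{1+\eps}(\eps e_1)\cap B_{1+\eps}(-\eps e_1).
\]
In $\Omega_\eps$ we have $d_{\Omega_\eps}=1+\eps-\rho$, where $\rho(x)=\max\{|x-\eps e_1|,|x+\eps e_1|\}\ge\eps$. Hence the inradius is $1$ and $B_1\subset\Omega_\eps$. In $B_1\setminus\{0\}$, the function $\eps^{-1}(d_{\Omega_\eps}-d_{B_1})$ takes values in $[0,1]$ and tends to $1-|x_1|/|x|$ as $\eps\to0$. Therefore $\cA(\Omega_\eps,0)/\eps$ has a positive limit.

Let $w(t)=\mu t^{-2}+\Lambda_{\mu,q}(B_{1+\eps})\,t^{-q}$. By the Allegretto--Piepenbrink theorem and an average over rotations, the equation $-\Delta v=w(1+\eps-|x|)\,v$ has a positive radial solution in $B_{1+\eps}$. The function $h=-v'/v$ is nonnegative and solves $h'+\frac{N-1}rh=h^2+w(1+\eps-r)$. Since $\rho$ is convex, the singular part of $\Delta\rho$ is nonnegative, and so $\Delta\rho\ge\frac{N-1}\rho$ in the sense of distributions. Moreover, $|\nabla\rho|=1$ a.e. The field $Y=h(\rho)\nabla\rho$ then satisfies $\dive Y\ge|Y|^2+w(d_{\Omega_\eps})$ in $\Omega_\eps$, and Proposition \ref{prop:riccati} gives
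\[
\Lambda_{\mu,q}(\Omega_\eps)\ge\Lambda_{\mu,q}(B_{1+\eps})=(1+\eps)^{q-2}\Lambda_{\mu,q}(B_1).
\]
Thus the left-hand side of \eqref{stab} is $O(\eps)$, and $\cA$ cannot be replaced by $\cA^\alpha$ with $\alpha<1$.
\end{example}

\begin{example}[Explicit constants for $N=3$]
In dimension three, the substitution $v(r)=y(R-r)/r$ turns the radial equation $-\Delta v=w(R-r)v$ into $y''+w(t)y=0$ on $(0,R)$, with $y(R)=0$. For $w(t)=\mu t^{-2}+\Lambda t^{-q}$ this equation is solved by
\[
y(t)=\sqrt t\,J_\nu\Big(\frac{2\sqrt\Lambda}{2-q}\,t^{\frac{2-q}2}\Big),\qquad\nu=\frac{\sqrt{1-4\mu}}{2-q},
\]
and the constant of the ball is $\Lambda_{\mu,q}(B_R)=\frac14(2-q)^2j_{\nu,1}^2R^{q-2}$ (see \cite{aw12}). By Theorem \ref{thm:main}, every open set $\Omega\subset\R^3$ of inradius $R$ satisfies
\[
\Lambda_{\mu,q}(\Omega)\le\frac{(2-q)^2\,j_{\nu,1}^2}{4R^{2-q}},\qquad\text{and in particular}\qquad\Lambda(\Omega)\le\frac{j_{0,1}^2}{R^2}.
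\]
Similarly, let $\tau>0$ and $T=\log(1+R/\tau)$. The function $y(t)=\sqrt{t+\tau}\,\sin\big(\frac\pi T\log(1+\frac t\tau)\big)$ produces a positive Dirichlet eigenfunction of $B_R$ for the weight $(d_{B_R}+\tau)^{-2}$, with eigenvalue $\frac14+\pi^2/T^2$. Theorem \ref{thm:comp} then gives
\[
\lambda_{1,(d_\Omega+\tau)^{-2}}(\Omega)\le\frac14+\frac{\pi^2}{\log^2(1+R/\tau)}
\]
for every open set $\Omega\subset\R^3$ of inradius $R$, with equality for the ball.
\end{example}

\begin{thebibliography}{99}

\bibitem{avk} F.G. Avkhadiev, A geometric description of domains whose Hardy constant is equal to 1/4, {\em Izv. Math.} 78 (2014), 855--876.

\bibitem{aw07} F.G. Avkhadiev, K.-J. Wirths, Unified Poincar\'e and Hardy inequalities with sharp constants for convex domains, {\em Z. Angew. Math. Mech.} 87 (2007), 632--642.

\bibitem{aw12} F.G. Avkhadiev, K.-J. Wirths, On the best constants for the Brezis--Marcus inequalities in balls, {\em J. Math. Anal. Appl.} 396 (2012), 473--480.

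\bibitem{bar} G. Barbatis, The Hardy constant: a review, arXiv:2311.08017 (2023).

\bibitem{bft} G. Barbatis, S. Filippas, A. Tertikas, A unified approach to improved $L^p$ Hardy inequalities with best constants, {\em Trans. Amer. Math. Soc.} 356 (2004), 2169--2196.

\bibitem{bm} H. Brezis, M. Marcus, Hardy's inequalities revisited, {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 25 (1997), 217--237.

\bibitem{cal} C. Callias, Axial anomalies and index theorems on open spaces, {\em Comm. Math. Phys.} 62 (1978), 213--234.

\bibitem{cz} S. Cecchini, R. Zeidler, Scalar and mean curvature comparison via the Dirac operator, {\em Geom. Topol.} 28 (2024), 1167--1212.

\bibitem{dav} H. Davaux, An optimal inequality between scalar curvature and spectrum of the Laplacian, {\em Math. Ann.} 327 (2003), 271--292.

\bibitem{davies} E.B. Davies, The Hardy constant, {\em Quart. J. Math. Oxford (2)} 46 (1995), 417--431.

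\bibitem{ddr} F. Della Pietra, G. di Blasio, G. Riey, Weighted Robin eigenvalue problems and nonlinear elliptic equations with general growth in the gradient, arXiv preprint, December 2025.

\bibitem{gn} I.I. Gabdulkhalikov, R.G. Nasibullin, A proof of the Avkhadiev--Wirths conjecture on Brezis--Marcus constants, arXiv:2606.19477 (2026).

\bibitem{gt} D. Gilbarg, N.S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{hhl} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev, A geometrical version of Hardy's inequality, {\em J. Funct. Anal.} 189 (2002), 539--548.

\bibitem{lll} R.T. Lewis, J. Li, Y.Y. Li, A geometric characterization of a sharp Hardy inequality, {\em J. Funct. Anal.} 262 (2012), 3159--3185.

\bibitem{lla} M. Llarull, Sharp estimates and the Dirac operator, {\em Math. Ann.} 310 (1998), 55--71.

\bibitem{mmp} M. Marcus, V.J. Mizel, Y. Pinchover, On the best constant for Hardy's inequality in $\R^n$, {\em Trans. Amer. Math. Soc.} 350 (1998), 3237--3255.

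\bibitem{nas} R.G. Nasibullin, Avkhadiev--Wirths conjecture on best Brezis--Marcus constants, {\em Sb. Math.} 216 (2025), 538--559.

\bibitem{ng} R. Nasibullin, I. Gabdulkhalikov, Improved Brezis--Marcus constants for Avkhadiev--Wirths conjecture, {\em Anal. Math. Phys.} 16 (2026), article 72.

\bibitem{nno} G. Nenciu, I. Nenciu, R. Obermeyer, Essential self-adjointness of symmetric first-order differential systems and confinement of Dirac particles on bounded domains in $\R^d$, arXiv:2010.09816 (2020).

\bibitem{pt} Y. Pinchover, K. Tintarev, Ground state alternative for $p$-Laplacian with potential term, {\em Calc. Var. Partial Differential Equations} 28 (2007), 179--201.

\bibitem{vw} C. Vafa, E. Witten, Eigenvalue inequalities for fermions in gauge theories, {\em Comm. Math. Phys.} 95 (1984), 257--276.

\bibitem{wit} E. Witten, Supersymmetry and Morse theory, {\em J. Differential Geom.} 17 (1982), 661--692.

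\end{thebibliography}
\end{document}
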